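# The Brownian continuum is rigid, and independent copies are not homeomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiss and Solecki defined a random chainable continuum as the inverse limit of independent Brownian motions. Casse and Curien showed that it is not the pseudo-arc, and asked whether its topological type is almost surely constant. We prove that every topological type has probability zero. We also prove that almost surely the continuum has no self-homeomorphism other than the identity, and contains neither an arc nor a pseudo-arc.

## 1. Introduction

Let $f_1,f_2,\dots$ be independent two-sided standard Brownian motions, and put $f_{n,m}=f_n\circ\dots\circ f_{m-1}$. Kiss and Solecki [KS, Theorem 1] proved that almost surely there are nondegenerate compact intervals $I_n\ni0$ such that
$$f_{n,m}(J)\to I_n\quad(m\to\infty)\quad\text{for every nondegenerate compact interval }J\ni0. \tag{1}$$
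Then $f_n(I_{n+1})=I_n$. The *Brownian continuum* is
$$\mathcal C=\Big\{x\in\prod_n I_n:\ f_n(x_{n+1})=x_n\text{ for all }n\Big\}.$$

This model makes precise a suggestion of Bing, that refining chains in the manner of a random walk should produce the pseudo-arc. To my knowledge, two results on its topology were known. It is almost surely indecomposable [KS], and it is almost surely not hereditarily indecomposable, hence not the pseudo-arc [CC]. Kiss and Solecki posed the problem of characterizing its homeomorphism type. Casse and Curien asked whether that type is almost surely constant.

**Theorem 1.**

(a) For every continuum $X$, the probability that $\mathcal C$ is homeomorphic to $X$ is zero. Two independent copies of $\mathcal C$ are almost surely not homeomorphic.

(b) Almost surely, the identity is the only homeomorphism of $\mathcal C$ onto itself.

(c) Almost surely, $\mathcal C$ contains no arc and no nondegenerate hereditarily indecomposable continuum. In particular it contains no pseudo-arc.

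Measure and category therefore give opposite answers. A Baire-generic inverse limit of intervals is the pseudo-arc [BKU], which is homogeneous [B]. Rigid chainable continua have been constructed by hand [A]. For a probabilistic analogue of (a) and (b) in the quasisymmetric category, see the work of Miller and Tian on the Brownian sphere [MT].

The type of $\mathcal C$ depends only on the tail of $(f_n)$. So every real-valued Borel homeomorphism invariant is almost surely constant, and by (a) no such invariant classifies Brownian continua. The invariant we use is a countable set of reals, up to scaling. It rests on the following theorem, where $K_m$ denotes the projection of $K$ to $I_m$.

**Theorem 2.** There is an event $\Omega_0$ of probability one on which
$$\kappa(K)=\lim_{m\to\infty}2^{-m}\log\frac1{|K_m|}\in[0,\infty]$$
exists for all subcontinua $K\subset\mathcal C$ and is continuous in $K$. For all $\omega,\omega'\in\Omega_0$ and every homeomorphism $h:\mathcal C(\omega)\to\mathcal C(\omega')$, there is $\lambda>0$ such that $\kappa(hK)=\lambda\kappa(K)$ for all $K$.

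Theorem 2 is proved in Sections 2–4. Section 5 shows that $\kappa$ has many local maxima and that their values satisfy no coincidences. Section 6 deduces Theorem 1.

The doubling of logarithmic lengths goes back to [CK]. The idea of building decomposable subcontinua from well-shaped excursions comes from [CC].

## 2. The exponent κ

**Conventions.** Intervals are compact and nondegenerate unless stated otherwise. We write
$$u(J)=\log(1/|J|),\qquad D_m=[-m-1,m+1].$$
The letter $C$ denotes absolute constants. In almost sure statements, "for large $m$" allows a random threshold. Note that $I_m$ depends only on $(f_j)_{j\ge m}$.

Subcontinua $K\subset\mathcal C$ correspond bijectively to sequences of possibly degenerate intervals $K_n\subset I_n$ with $f_n(K_{n+1})=K_n$. They form a compact space in the Hausdorff topology. A neighbourhood base at $K$ is given by the conditions "$K'_n$ is $\delta$-close to $K_n$", with $n$ large.

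A *crossing* of $[a,b]$ by $f$ is an interval $[s,t]$ with $\{f(s),f(t)\}=\{a,b\}$ and $a<f<b$ on $(s,t)$. The crossings of a family of intervals with disjoint interiors have disjoint interiors. If $f(S)\supset J$, then $S$ contains a crossing of $J$. Iterating gives:
$$\text{if }J\subset K_n,\text{ then }K\text{ has a subcontinuum }K'\text{ with }K'_n=J. \tag{2}$$

We use standard excursion theory [RY, Ch. XII], with local time normalized as occupation density. The excursions reaching height $\ell>0$ have Itô measure $1/(2\ell)$. They reach it at time $\ell^2\tau$, where $\tau$ is the hitting time of 1 by a three-dimensional Bessel process from 0. They then continue as an independent Brownian motion. The classical formula
$$\mathbb P(\tau\le\theta)=\sqrt{8/(\pi\theta)}\sum_{j\ge0}e^{-(2j+1)^2/(2\theta)}$$
gives
$$\mathbb P(\tau\in d\theta)=\varphi(\theta)\frac{d\theta}{\theta},\qquad \varphi(\theta)\asymp\theta^{-3/2}e^{-1/(2\theta)}\quad(\theta\to0). \tag{3}$$

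**Lemma 2.1.** Almost surely there is $n_0$ such that the following hold for all $m\ge n\ge n_0$. First,
$$f_m(D_{m+1})\subset[-m,m],\qquad [-m^{-3},m^{-3}]\subset I_m\subset[-m,m].$$
Second, for all intervals $S$,
$$|u(S)-2u|\le\log(m+|u|)+C\qquad\text{if }S\subset D_{m+1},\ u=u(f_mS), \tag{4}$$
$$|2^{n-m}u(S)-u|\le\log(n+|u|)+C\qquad\text{if }S\subset D_m,\ u=u(f_{n,m}S). \tag{5}$$

*Proof.* The inclusions $f_m(D_{m+1})\subset[-m,m]$ and $f_m([0,(m+1)^{-3}])\supset[-m^{-3},m^{-3}]$ fail with probability $O(m^{-3/2})$. Borel–Cantelli and (1) give the first claim.

For a fixed interval $S$, the ratio $|f_mS|^2/|S|$ lies outside $[1/x,x]$ with probability at most $Ce^{-x/C}$. Apply this to the dyadic intervals of length $2^{-j}$ meeting $D_{m+1}$, with $x$ a large multiple of $m+|j|$. The failure probabilities are summable. Every interval contains a dyadic interval of comparable length, and is covered by two. Hence
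$$|u(S)-2u|\le\log(m+|u(S)|)+C.$$
This implies $m+|u(S)|\le C(m+|u|)$, and so (4).

For (5), put $u_j=u(f_{j,m}S)$. Then $j+|u_j|\le C^{j-n}(n+|u|)$, so
$$|2^{n-j-1}u_{j+1}-2^{n-j}u_j|\le2^{n-j-1}\big(\log(n+|u|)+C(j-n+1)\big).$$
Sum over $j\ge n$. ∎

The last display shows that $\kappa(K)$ exists and is finite for nondegenerate $K$, with
$$|2^n\kappa(K)-u(K_n)|\le\log(n+|u(K_n)|)+C\qquad(n\ge n_0). \tag{6}$$
Points have $\kappa=\infty$. By (6), $\kappa$ is continuous. It is nonincreasing under inclusion, and $\kappa(\mathcal C)=0$.

For an interval $J$ define
$$\Phi_n(J)=\max\{\kappa(K):K_n\supset J\},$$
with $\max\emptyset=-\infty$. The function $\Phi_n$ depends only on $(f_j)_{j\ge n}$. If $J\subset I_n$, then by (2) the maximum is attained with $K_n=J$. Also
$$\Phi_n(J)=\max\{\Phi_{n+1}(S):S\text{ is a crossing of }J\text{ by }f_n\}. \tag{7}$$

## 3. A uniform supply of crossings

Let $I_m^\circ$ be the set of points of $I_m$ at distance at least $m^{-8}$ from its endpoints.

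**Lemma 3.1.** Almost surely, for large $m$:

(a) $f_m$ maps the points of $I_{m+1}$ within $2m^{-8}$ of its endpoints into $I_m^\circ$.

(b) At every level within $m^{-8}/2$ of $I_m^\circ$, the local time of $f_m$ during $I^\circ_{m+1}$ is at least $e^{-m^{12}}$.

*Proof.* Condition on $I_{m+1}$, which is independent of $f_m$. We may assume $|I_{m+1}|\ge m^{-3}$.

(a) Read $f_m$ from either endpoint of $I_{m+1}$, recentred to start at 0. With probability $1-O(m^{-3/2})$, it stays in $[-m^{-3},m^{-3}]$ up to time $2m^{-8}$ and reaches both $\pm2m^{-3}$ by time $m^{-3}$. This proves (a), and also that $f_m(I^\circ_{m+1})=I_m$.

(b) Now recentre $f_m$ at the left endpoint of $I_{m+1}^\circ$. By symmetry, consider a level $x\ge0$ as in (b). Put $\delta=m^{-8}/4$. The path hits some $z\in\delta\mathbb Z\cap[0,2m]$ with $z-x\in[\delta,2\delta]$.

By the Ray–Knight theorem [RY, Ch. XI], the local times at levels $z-y$, $0\le y\le z$, at the hitting time of $z$ are distributed as $|\beta_y|^2$, with $\beta$ a planar Brownian motion from 0. The logarithmic hitting estimate for planar Brownian motion gives
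$$\mathbb P\Big(\min_{[\delta,2\delta]}|\beta|^2\le e^{-m^{12}}\Big)=O(m^{-12}\log m).$$
There are $O(m^9)$ values of $z$, so Borel–Cantelli applies. ∎

Part (a) implies:
$$\text{if }\kappa(K)>0,\text{ then for large }m,\quad K_m\subset I^\circ_m\ \text{ or }\ K_{m+1}\subset I^\circ_{m+1}. \tag{8}$$

A *quadruple* is $q=(a,b,c,d)$ with $a<b<c<d$. A *lift* of $q$ by $f$ is a quadruple $(a',b',c',d')$ such that $[a',d']$ is a crossing of $[a,d]$ and $[b',c']$ is the only crossing of $[b,c]$ inside it. Then $f$ maps $[a',c']$ and $[b',d']$ onto $[a,c]$ and $[b,d]$, in some order. Put
$$Z(q)=\frac{c-b}{(c-a)(d-b)}.$$
An excursion from $a$ begins with a lift exactly when it reaches $c$ and then hits $d$ before $b$. This event has Itô measure $Z(q)/2$. The same holds for downward excursions from $d$. Therefore, for fixed $q$,
$$\mathbb E\,\#\{\text{lifts of }q\text{ by }f_m\text{ in }D_{m+1}\}\le CmZ(q). \tag{9}$$

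Call an interval $J$ *$m$-fine* if $(3/2)^m\le u(J)\le(5/2)^m$.

**Lemma 3.2.** Almost surely, for large $m$:

(i) Every $m$-fine $J\subset I_m^\circ$ has a crossing $S\subset I^\circ_{m+1}$ by $f_m$ with $|S|\le|J|^2/u(J)$.

(ii) Every quadruple $q$ in $I_m^\circ$ with $[b,c]$ $m$-fine and $\log Z(q)\ge(3/2)^m$ has a lift by $f_m$ in $I^\circ_{m+1}$.

(iii) For all $m$-fine $J_0\subset J_1\subset J_2\subset I_m^\circ$ there is a quadruple $(a,b,c,d)$ in $I^\circ_{m+1}$ with
$$f_m[b,c]=J_0,\qquad f_m[b,d]\supset J_1,\qquad f_m[a,c]\supset J_2,$$
where the last two images have lengths at most $7|J_1|$ and $7|J_2|$.

*Proof.* Fix, for each $m$, a deterministic list of at most $e^{4^m}$ pairs $(x,\mathcal A)$, where $x$ is a level and $\mathcal A$ is a set of excursions of Itô measure at least $e^{m^{13}}$. We claim that almost surely, for large $m$ and every listed pair with $x$ within $m^{-8}/2$ of $I_m^\circ$, the path $f_m$ makes an excursion from $x$ of type $\mathcal A$ during $I^\circ_{m+1}$.

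Index the excursions from $x$ by signed local time. Apart from the one straddling time 0, they form a Poisson process on $\mathbb R$. The local time at $x$ during $D_{m+1}$ exceeds $e^{5^m}$ with probability at most $Cme^{-5^m}$. Divide $[-e^{5^m},e^{5^m}]$ into blocks of length $e^{-m^{12}}/3$. A given block contains no excursion of type $\mathcal A$ with probability at most $\exp(-e^{m^{13}-m^{12}}/3)$. A union bound and Lemma 3.1(b) prove the claim.

We apply the claim with all parameters in the grid $e^{-3^m}\mathbb Z\cap D_m$. Its mesh is negligible compared with any $m$-fine length.

(i) Round $J$ outwards to $\tilde J$, and put $\ell=|\tilde J|$, $u=u(\tilde J)$. Use the excursions from $\min\tilde J$ that reach height $\ell$ by time $0.9\,\ell^2/u$. By (3), their measure is at least $e^{u/3}$.

(ii) Round $[a,d]$ outwards and $[b,c]$ inwards. This changes $Z$ by a factor $1+o(1)$, and a lift of the rounded quadruple contains a lift of $q$.

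(iii) Take a grid point $x\in J_0$, and round $|J_1|,|J_2|$ up to $r\le R$. Use the excursions from $x-3R$ that successively

1. hit $x+2R$;
2. hit $x+2r$ before $x+3R$;
3. hit $x-2r$ before $x+3r$;
4. hit $x+2r$ before $x-3r$.

Their measure is at least $1/(750R)$. Let $a$ be the starting time, $[b,c]$ a crossing of $J_0$ during stage 3, and $d$ the end of stage 4. ∎

## 4. The topology determines κ

Two subcontinua *overlap* if they meet and neither contains the other. Their intersection is a continuum, being the inverse limit of the intersections of their projections. An infinite sequence of successive lifts $q_m$ in $I_m$ defines an overlapping pair $A,B$, with
$$\{A_m,B_m\}=\{[a_m,c_m],[b_m,d_m]\},\qquad(A\cap B)_m=[b_m,c_m].$$

**Lemma 4.1.** Almost surely, all overlapping $A,B$ satisfy $\kappa(A\cap B)\le\kappa(A)+\kappa(B)$.

*Proof.* Fix $n$, a rational quadruple $q_n$ and a rational $\delta>0$. Consider sequences $q_n,\dots,q_{N+1}$ in which $q_{m+1}$ is a lift of $q_m$ by $f_m$ in $D_{m+1}$, and $Z(q_m)\le e^{-\delta2^m}$ throughout. By (9), their expected number is at most $\prod_{m=n}^NCme^{-\delta2^m}$, which tends to 0. So almost surely there is no infinite such sequence, for any $n,q_n,\delta$.

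Suppose now that $\kappa(A)+\kappa(B)+2\delta<\gamma<\kappa(A\cap B)$. Choose subcontinua $M^n$ with $M^n_n=A_n\cap B_n$. Their subsequential limits lie in $A\cap B$, so $\liminf\kappa(M^n)>\gamma$. By (6), $|A_n\cap B_n|<e^{-\gamma2^n}$ for large $n$.

For large $m$, neither of $A_m,B_m$ contains the other. Say that a quadruple *separates at level $m$* if $[a,b]$ and $[c,d]$ lie in $A_m\setminus B_m$ and $B_m\setminus A_m$, in some order. For large $n$ there is a rational quadruple $q_n$ separating at level $n$, with $c-b\asymp e^{-\gamma2^n}$ and with $c-a,d-b$ comparable to $|A_n|,|B_n|$.

Given $q_m$ separating at level $m$, take a crossing of $[a_m,d_m]$ inside $A_{m+1}\cup B_{m+1}$. Its visits to $[a_m,b_m]$ occur in one of the disjoint convex sets $A_{m+1}\setminus B_{m+1}$ and $B_{m+1}\setminus A_{m+1}$. Its visits to $[c_m,d_m]$ occur in the other. So it gives a lift $q_{m+1}$ that separates at level $m+1$.

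By (5), uniformly in $m\ge n$,
$$2^{-m}\log Z(q_m)=\kappa(A)+\kappa(B)-\gamma+O(n2^{-n}).$$
For large $n$ this is below $-\delta$, contradicting the first paragraph. ∎

The next lemma says that this inequality is sharp everywhere.

**Lemma 4.2.** Almost surely the following holds. If $M\subset A\subset B$, $\kappa(B)>0$ and $\kappa(M)<\kappa(A)+\kappa(B)$, then there are overlapping pairs $A^j,B^j$ with
$$A^j\to A^*\supset A,\qquad B^j\to B^*\supset B,\qquad A^j\cap B^j\to M.$$

*Proof.* By (8), there are arbitrarily large $m$ for which $M_m\subset A_m\subset B_m$ are $m$-fine and lie in $I_m^\circ$. Lemma 3.2(iii) gives a quadruple $q_{m+1}$. By (5), it and all its iterated lifts $q_i$ in $I_i$ satisfy
$$2^{-i}u([b_i,c_i])=\kappa(M)+o(1),\qquad2^{-i}\log Z(q_i)=\kappa(A)+\kappa(B)-\kappa(M)+o(1),$$
uniformly in $i>m$ as $m\to\infty$. So for large $m$, Lemma 3.2(ii) can be applied indefinitely.

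We obtain overlapping continua whose $m$-th projections contain $A_m$ and $B_m$, and whose intersection has $m$-th projection $M_m$. Let $m\to\infty$ along a subsequence. ∎

**Lemma 4.3.** Almost surely there are subcontinua $L^j\to\mathcal C$ with $\kappa(L^j)>0$.

*Proof.* A small nondegenerate subcontinuum $L$ containing $\mathbf 0=(0,0,\dots)$ has $\kappa(L)>0$, and $L_1=f_1(L_2)$ is a neighbourhood of 0. Hence $\mathbb P(\Phi_1([0,\delta])>0)\to1$ as $\delta\to0$.

By stationarity, $\mathbb P(\Phi_m([0,\delta])>0)$ does not depend on $m$. By Fatou's lemma, almost surely there is $\delta>0$ such that $\Phi_m([0,\delta])>0$ for infinitely many $m$. The corresponding continua converge to $\mathcal C$ by (1). ∎

**Proof of Theorem 2.** Let $\Omega_0$ be the event on which all the preceding conclusions hold. Put $\kappa'(K)=\kappa(hK)$.

Fix an order arc from a point to $\mathcal C$, that is, a continuous increasing path of subcontinua. Any two nested subcontinua lie on such an arc [IN, §14]. Along it, $\kappa$ and $\kappa'$ decrease continuously from $\infty$ to 0. For nondegenerate members $A,B,M$ with $\kappa(A),\kappa(B)>0$, we claim
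$$\kappa(M)<\kappa(A)+\kappa(B)\ \Longrightarrow\ \kappa'(M)\le\kappa'(A)+\kappa'(B). \tag{10}$$
This is trivial if $M$ contains $A$ or $B$. Otherwise we may assume $M\subset A\subset B$. Take the pairs given by Lemma 4.2, apply Lemma 4.1 to their images under $h$, and pass to the limit. This proves (10). Using $h^{-1}$, it also holds with $\kappa$ and $\kappa'$ interchanged.

If $\kappa(A)>0=\kappa'(A)$, repeated use of (10) with $B=A$ makes $\kappa'$ vanish on all nondegenerate members, which is impossible. So $\kappa$ and $\kappa'$ have the same zero set on the arc.

Let $B$ increase to the smallest member of this zero set. Then (10) shows that $\kappa(M)=\kappa(A)$ implies $\kappa'(M)=\kappa'(A)$. The converse holds by symmetry. Thus $\kappa'=\psi\circ\kappa$ on the arc, for an increasing homeomorphism $\psi$ of $[0,\infty]$. By (10), both $\psi$ and $\psi^{-1}$ are subadditive. So $\psi$ is additive, hence linear.

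It follows that the continuous positive function $\lambda=\kappa'/\kappa$ on $\{0<\kappa<\infty\}$ takes equal values on nested continua. Given $K$ in this set, Lemma 4.3 and (2) provide $K^j\subset L^j$ with $K^j\to K$. Then $\lambda(K)=\lim\lambda(K^j)=\lim\lambda(L^j)$, which does not depend on $K$. ∎

## 5. Local maxima of κ

A *peak* is a subcontinuum $P$ at which $\kappa$ has a local maximum, with $0<\kappa(P)<\infty$. By Theorem 2, homeomorphisms carry peaks to peaks. For every peak $P$ and every large $n$,
$$\kappa(P)=\Phi_n(J)\quad\text{for some rational interval }J\subset P_n. \tag{11}$$
Indeed, if $J$ is close enough to $P_n$, then every $K$ with $K_n=J$ satisfies $\kappa(K)\le\kappa(P)$. In particular there are only countably many peak values.

### 5.1 Optimal rays

Fix $n$ and a deterministic interval $J$, and write $\Phi=\Phi_n(J)$. The only *node* of generation $n$ is $J$. The children of a node of generation $m$ are its crossings by $f_m$. Order each generation first by the order of the parents, then from left to right.

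If $J\subset I_n$, let $T_m$ be the first of the finitely many nodes of generation $m$ with $\Phi_m(T_m)=\Phi$. By (7), $T_{m+1}$ is a child of $T_m$. By continuity of $\kappa$, the continuum defined by $(T_m)$ has exponent $\Phi$.

For $T=[a,a+\ell]$ and $\rho\ge0$, write $T[\rho]=[a,a+e^{-\rho}\ell]$.

**Lemma 5.1.** There are absolute constants $C_1\ge2$ and $\rho_*>0$ such that almost surely on $\{\Phi>0\}$, for large $m$,
$$\frac{2}{C_12^m\Phi}\le\frac{|T_{m+1}|}{|T_m|^2}\le\frac{C_1}{2^m\Phi},\qquad\max_{j\in\{m,m+1\}}\Phi_j(T_j[\rho_*])>\Phi.$$

*Proof.* Let $m$ be large and let $T\subset I_m^\circ$ be $m$-fine. Lemma 3.2(i) gives a crossing $S\subset I^\circ_{m+1}$, which is $(m+1)$-fine by (4). It satisfies $u(S)+\log u(S)\ge2(u(T)+\log u(T))$. Iterating,
$$2^m\Phi_m(T)\ge u(T)+\log u(T). \tag{12}$$

Put $e_m=u(T_m)+\log u(T_m)-2^m\Phi$. For large $m$ we have $e_m\ge-C$ by (6), and $e_{m+1}\le2e_m+C$ by (4). By (12), $e_m\le0$ whenever $T_m\subset I^\circ_m$. So (8) gives $|e_m|\le C$ for all large $m$. Hence
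$$|u(T_{m+1})-2u(T_m)-\log(2^m\Phi)|\le C,$$
which is the first claim.

For the second, choose $j\in\{m,m+1\}$ with $T_j\subset I_j^\circ$. By (12), $2^j\Phi_j(T_j[\rho_*])\ge2^j\Phi+e_j+\rho_*$. Take $\rho_*>C$. ∎

Now also fix finitely many deterministic pairs $(n_i,J_i)$, possibly none. For large $m$ put
$$F_m=\{0\}\cup\bigcup_if_{n_i,m}^{-1}(J_i).$$
Say that $J$ is *isolated* if $\Phi>0$ and $\operatorname{dist}(T_m,F_m)\ge\exp(-2^{m-1}\Phi)$ for large $m$. The rest of this section proves two propositions.

**Proposition 5.2 (peaks exist).** Almost surely, if $J$ is isolated, there are peaks $P$ with $\kappa(P)=\Phi$ and with $P_n$ arbitrarily close to $J$.

**Proposition 5.3 (no coincidences).** Let $\zeta=\Psi\big((\Phi_{n_i}(J_i))_i\big)$, where $\Psi$ is a deterministic real Borel function. Almost surely, if $J$ is isolated, then $\Phi\ne\zeta$.

### 5.2 Localization

Put $C_2=C_1e^{\rho_*}$, $\varepsilon=1/(88C_2)$ and $k=\lceil32C_2\rceil$. Fix a rational $\alpha>0$, and write
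$$U=U_m=\alpha2^m,\qquad\Delta=e^{-(2-\varepsilon)U},\qquad W_s=[s-\Delta,s+\Delta].$$
A node $T$ of generation $m$ is *admissible* if
$$T\subset[-m,m],\qquad U\le u(T)\le(1+\varepsilon)U,\qquad\operatorname{dist}(T,F_m)\ge e^{-2U/3}.$$
A child $S$ of $T$ is *fast* if $S\subset[-m-1,m+1]$ and
$$1/(C_1U)\le|S|/|T|^2\le C_1/U.$$

Fix $m_0\ge\max(n,\max_i n_i)$. Let $\mathcal N_{m_0}$ be the set of admissible nodes of generation $m_0$. Let $\mathcal N_{m+1}$ be the set of admissible fast children of members of $\mathcal N_m$. The finite family $\mathcal N_m$ is measurable for $\mathcal F_m=\sigma(f_j:j<m)$. Put
$$E=\{\Phi>0\text{ and }T_m\in\mathcal N_m\text{ for all }m\ge m_0\}.$$
By Lemma 5.1, the countably many events $E=E(\alpha,m_0)$ almost surely cover the event that $J$ is isolated. It therefore suffices to work on one such event $E$.

Call $S=[s,t]\subset[-m-1,m+1]$ *steep* if
$$e^{-(2+3\varepsilon)U}\le|S|\le e^{-2U},\qquad|f_m(t)-f_m(s)|^2\ge U|S|/C_2.$$
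For large $m$, fast children of admissible nodes are steep. Let $N_m$ be the largest number of steep intervals with disjoint interiors that fit in one interval of length $3\Delta$. Let $G_m$ be the event that $N_m\le k$ and $|f_m(W_s)|\le U\sqrt\Delta$ for all $|s|\le m+1$.

**Lemma 5.4.** For large $m$, we have $\mathbb P(G_m^c)\le3e^{-U}$, and $N_m\le e^{U/2}$ always. In particular $\mathbb EN_m\le k+1$.

*Proof.* The deterministic bound follows from $N_m\le3e^{4\varepsilon U}$.

Let $g=e^{-(2+4\varepsilon)U}$. By Gaussian tail bounds, outside an event of probability $2e^{-U}$, the bound on $|f_m(W_s)|$ holds and $f_m$ oscillates by at most $U\sqrt g$ on each cell of the grid $g\mathbb Z$ in $D_{m+1}$. Rounding a steep interval inwards then gives a grid interval $S'$ whose squared increment is at least $U|S'|/(2C_2)$.

For $k$ given grid intervals with disjoint interiors, this has probability at most $e^{-kU/(4C_2)}$. The number of such $k$-tuples within an interval of length $3\Delta$ is at most
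$$Cmg^{-1}(C\Delta/g)^{2k}\le e^{3U+11\varepsilon kU}.$$
The product of these two bounds is at most $e^{-U}$. ∎

We use $N_m$ as follows. Suppose a family of steep intervals with disjoint interiors is ranked, with ties allowed. Call a member $[s,t]$ *dominant* if it strictly outranks every member disjoint from $W_s$. The window $W_s$ of a dominant member must meet any fixed top-ranked member. Hence
$$\text{at most }N_m\text{ members are dominant.} \tag{13}$$

Let $O_s$ be the restriction of $f_m$ to the closure of $\mathbb R\setminus W_s$. Put $y=f_m(s-\Delta)$ and $z=f_m(s+\Delta)$. Call $s$ *tame for $a$* if $|s|>\Delta$ and $|y-a|,|z-a|\le2U\sqrt\Delta$. Since $U\sqrt\Delta<e^{-2U/3}$ and $f_m(0)=0\in F_m$, we have for large $m$:
$$\begin{gathered}\text{on }G_m,\text{ if }|s|\le m+1\text{ and }f_m(s)\in T\in\mathcal N_m,\\ \text{then }f_m(W_s)\cap F_m=\emptyset\text{ and }s\text{ is tame for }\min T.\end{gathered} \tag{14}$$

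Write $p_t$ for the heat kernel.

**Lemma 5.5.** Fix $T=[a,b]$ of length $\ell\le e^{-U}$. Let $H(s,\theta,O_s)\ge0$ be measurable and vanish unless $s$ is tame for $a$ and $\theta\le1$. Summing over the crossings $S=[s,t]$ of $T$ by $f_m$,
$$\mathbb E\sum_SH\Big(s,\frac{|S|}{\ell^2},O_s\Big)=\frac{1+o(1)}{\ell}\iint\mathbb E\Big[H(s,\theta,O_s)\frac{p_\Delta(y,a)p_\Delta(a,z)}{p_{2\Delta}(y,z)}\Big]\varphi(\theta)\frac{d\theta}\theta\,ds,$$
where $o(1)\to0$ as $m\to\infty$, uniformly in $T$ and $H$.

Moreover, consider the measure $\mathbb E\sum_S$ on such crossings. Given $S$, its direction and $O_s$, the paths on $[s-\Delta,s]$ and $[t,s+\Delta]$ are Brownian bridges.

*Proof.* An upward crossing at positive times is the initial part of an excursion from $a$ that reaches $b$. By the compensation formula, $(s,\theta)$ has intensity $p_s(0,a)\,ds\,(2\ell)^{-1}\mathbb P(\tau\in d\theta)$. Given $(s,\theta)$, the path on $[0,s]$ is a bridge from 0 to $a$, and the path after $t$ is an independent Brownian motion from $b$.

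This gives the bridge statement. It also gives an exact formula of the stated form, with prefactor $1/(2\ell)$ and weight
$$p_\Delta(y,a)\,p_{\Delta-\ell^2\theta}(b,z)/p_{2\Delta}(y,z).$$
For downward crossings, interchange $a$ and $b$. For negative times, time reversal gives the same formulas.

For tame $s$, both numerators equal $(1+o(1))p_\Delta(y,a)p_\Delta(a,z)$, because $U\ell/\sqrt\Delta\to0$. ∎

We always apply this lemma conditionally on $(f_j)_{j\ne m}$. Under this conditioning, both $\mathcal N_m$ and the function $\Phi_{m+1}$ are deterministic.

### 5.3 Proof of Proposition 5.2

Let $\eta_m=4^{-m}e^{-3U_m}$, so that $\sqrt{\eta_{m+1}}=2^{m-1}\eta_m$. For a node $T$ of generation $m$, let $\widehat T$ be its closed $\eta_m$-neighbourhood. Call a child $S$ of $T$ *bad* if $f_m(\widehat S)\not\supset\widehat T$.

Rank the fast children of members of $\mathcal N_m$ by $\Phi_{m+1}$, breaking ties in favour of the earlier node. On $E$, the node $T_{m+1}$ is dominant. Whether a child $S=[s,t]$ of a given $T$ is dominant depends only on $S$ and $O_s$.

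Suppose $s$ is tame. Read the two bridges of Lemma 5.5 outwards from $S$. Each has duration in $[\Delta/2,\Delta]$ and displacement at most $3U\sqrt\Delta$. So each is a Brownian motion plus a linear function, whose slope is at most $CU/\sqrt\Delta$ in absolute value except with probability $e^{-U^2/2}$.

During time $\eta_{m+1}$, the linear part moves by $o(\eta_m)$. The Brownian part reaches both $\pm2\eta_m$ in that time, except with probability $O(2^{-m})$. So $S$ is bad with conditional probability $O(2^{-m})$. By (13) and (14),
$$\mathbb P(E,\ T_{m+1}\text{ is bad})\le C2^{-m}\,\mathbb EN_m+\mathbb P(G_m^c).$$

Thus almost surely on $E$, $f_m(\widehat T_{m+1})\supset\widehat T_m$ for all $m$ beyond some $m_1$. By (8), $\widehat T_m\subset I_m$ for infinitely many $m$, and hence for all $m\ge m_1$.

Take any interval $P_{m_1}\subset\widehat T_{m_1}$ containing $T_{m_1}$ in its interior. Choose successive crossings $P_m\subset\widehat T_m$. They define a subcontinuum $P$. Since $|P_m|\le3|T_m|$ for large $m$, we have $\kappa(P)\ge\Phi$.

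Every $K$ near $P$, including $P$ itself, has $K_{m_1}\supset T_{m_1}$, and therefore $\kappa(K)\le\Phi$. So $P$ is a peak of value $\Phi$. Taking $P_{m_1}$ close to $T_{m_1}$ makes $P_n$ close to $J$. ∎

### 5.4 Proof of Proposition 5.3

The idea is that shortening the best crossing by a relative amount $R/U$ changes its likelihood by only a bounded factor. This small advantage can then be amplified from one generation to the next, until it strictly increases $\Phi$. Put
$$X_m(\rho)=\max_{T\in\mathcal N_m}\Phi_m(T[\rho]).$$

**Lemma 5.6.**

(i) For large $m$ and all $0<\rho\le2\rho_*$,
$$\mathbb P\big(X_{m+1}(3\rho/2)>X_m(\rho)\big)\le Ce^{-\rho U_m/C}+3e^{-U_m}.$$

(ii) For fixed $R>0$ and any events $H_m\in\mathcal F_m$,
$$\mathbb P\big(H_m,\ X_{m+1}(R/U_m)>\Phi=\zeta\big)\le Ce^{CR}\,\mathbb P(H_m,\ \Phi>\zeta)+o(1).$$

*Proof.* In (i) put $\rho'=3\rho/2$. In (ii) put $\rho=0$ and $\rho'=R/U$. Condition on $(f_j)_{j\ne m}$.

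Let $\mathcal S$ be the family of steep crossings of the intervals $T[\rho]$, $T\in\mathcal N_m$, ranked by $\Phi_{m+1}$. Let $Y_s$ be the maximum of $\Phi_{m+1}$ over the members of $\mathcal S$ disjoint from $W_s$. It is a function of $O_s$, and $Y_s\le X_m(\rho)$ by (7).

In case (ii) we modify $Y_s$. By (7), each $\Phi_{n_i}(J_i)$ is the maximum of $\Phi_{m+1}$ over the descendants of $J_i$ in generation $m+1$. Define $\zeta_s$ like $\zeta$, but using only the descendants disjoint from $W_s$. It is a function of $O_s$, and it equals $\zeta$ in the situation of (14). Replace $Y_s$ by $\max(Y_s,\zeta_s)$.

In both cases define two counts:

- $\nu$ is the number of fast children $S=[s,t]$ of nodes $T\in\mathcal N_m$ such that $s$ is tame for $\min T$ and $\Phi_{m+1}(S[\rho'])>Y_s$;
- $\nu'$ is the number of $S'=[s,t']\in\mathcal S$ such that $\Phi_{m+1}(S')>Y_s$.

On $G_m$, the event to be estimated implies $\nu\ge1$. This follows from (14), together with $X_m(0)\le\Phi$ in case (ii). Also $\nu'\le N_m$ by (13).

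Apply Lemma 5.5 to $T$ and to $T[\rho]$, which have the same left endpoint. Substitute $\theta'=e^{2\rho-\rho'}\theta$ and keep $s$ fixed. If $(s,\theta)$ describes $S$ as a crossing of $T$, then $(s,\theta')$ describes $S[\rho']$ as a crossing of $T[\rho]$. The latter is steep whenever the former is fast, by the choice of $C_2$. The inequality involving $Y_s$, the heat-kernel weight and the measure $d\theta/\theta$ are the same in the two integrals. By (3), the conditional expectations therefore satisfy
$$\mathbb E\nu\le\Gamma\,\mathbb E\nu',\qquad\Gamma=C\sup_{1/(C_1U)\le\theta\le C_1/U}\exp\Big(\frac{e^{\rho'-2\rho}-1}{2\theta}\Big).$$

In case (i), $\Gamma\le Ce^{-\rho U/C}$, and Lemma 5.4 finishes the proof.

In case (ii), $\Gamma\le Ce^{CR}$ for large $m$. On $G_m$, any $S'$ counted by $\nu'$ is a node with $\Phi\ge\Phi_{m+1}(S')>\zeta_s=\zeta$. Hence
$$\nu'\le k\mathbf 1_{\{\Phi>\zeta\}}+e^{U/2}\mathbf 1_{G_m^c}.$$
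Integrate over $H_m$, which is determined by the conditioning. ∎

Suppose now that $E'=E\cap\{\Phi=\zeta\}$ has probability $p>0$. Choose $H_m\in\mathcal F_m$ with $\mathbb P(H_m\triangle E')\to0$.

For fixed $R$ and large $m$, put $\rho_{m+1}=R/U_m$ and $\rho_{j+1}=3\rho_j/2$. Let $l$ be the first index with $\rho_l\ge\rho_*$. Note that $\rho_jU_j=2R\cdot3^{j-m-1}$. By Lemma 5.6(i), the sequence $X_j(\rho_j)$, $m+1\le j\le l+1$, is nonincreasing outside an event of probability
$$\sum_{i\ge0}Ce^{-3^iR/C}+o(1).$$
Fix $R$ so large that this sum is at most $p/2$.

By Lemma 5.1, almost surely on $E$ we have $\max(X_l(\rho_l),X_{l+1}(\rho_{l+1}))>\Phi$ for large $m$. Consequently
$$\mathbb P\big(H_m,\ X_{m+1}(R/U_m)>\Phi=\zeta\big)\ge p/2-o(1).$$
By Lemma 5.6(ii), the left side is at most $Ce^{CR}\,\mathbb P(H_m\setminus E')+o(1)$, which tends to 0. This is a contradiction. ∎

## 6. Proof of Theorem 1

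**Lemma 6.1.** Fix a countable set $\Sigma\subset\mathbb R$. Almost surely the following holds. Let $Q\subset\mathcal C$ be closed and let $x\in\mathcal C\setminus(Q\cup\{\mathbf 0\})$. Then every neighbourhood of $x$ contains a peak $K$ such that $\kappa(K)$ is not in the field generated by $\Sigma$ and the values of the peaks contained in $Q$.

*Proof.* Almost surely, Propositions 5.2 and 5.3 hold simultaneously for all rational data $(n,J)$, $(n_i,J_i)$ and all rational functions $\Psi$ over $\mathbb Q(\Sigma)$. We set $\Psi=0$ where it is undefined.

Let $Q'$ be the $n$-th projection of $Q\cup\{\mathbf 0\}$. Choose $n\ge n_0$ and $\delta>0$ so that $\operatorname{dist}(x_n,Q')>2\delta$, and so that every $x'\in\mathcal C$ with $|x'_n-x_n|<\delta$ lies in the given neighbourhood. Let $J\subset I_n\cap(x_n-\delta,x_n+\delta)$ be a rational interval. By (6), $\Phi=\Phi_n(J)\to\infty$ as $|J|\to0$.

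Consider any finite family $(n_i,J_i)$ with $n_i\ge n$ and $f_{n,n_i}(J_i)\subset Q'$. An interval $S\subset D_m$ joining $T_m$ to $F_m$ has $\delta\le|f_{n,m}S|\le2n+2$. By (5), $2^{-m}u(S)$ is then bounded above in terms of $n$ and $\delta$ alone. So if $J$ is short enough, it is isolated for all such families at once.

Proposition 5.2 gives a peak $K$ in the neighbourhood with $\kappa(K)=\Phi$. By (11), the value of each peak in $Q$ is $\Phi_{n_i}(J_i)$ for a rational pair of the above kind. Proposition 5.3 shows that $\Phi$ lies outside the field. ∎

**Proof of (a).** If $X$ is not homeomorphic to any $\mathcal C(\omega')$ with $\omega'\in\Omega_0$, there is nothing to prove. Otherwise fix such an $\omega'$, and let $\Sigma$ be the countable set of peak values of $\mathcal C(\omega')$.

By Lemma 6.1 with $Q=\emptyset$, almost surely $\mathcal C$ has a peak $P$. It is a proper subcontinuum, since $\kappa(P)>0$. Taking $Q=P$, we get a peak $K$ with $\kappa(K)\notin\mathbb Q(\Sigma,\kappa(P))$. But by Theorem 2, a homeomorphism $h:\mathcal C\to\mathcal C(\omega')$ would map $K$ and $P$ to peaks, and would give
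$$\kappa(K)=\frac{\kappa(hK)\,\kappa(P)}{\kappa(hP)}. \tag{15}$$
The right side lies in $\mathbb Q(\Sigma,\kappa(P))$, a contradiction.

The homeomorphism relation is analytic, hence measurable. Fubini's theorem gives the statement about independent copies. ∎

**Proof of (b).** Suppose $h$ is a self-homeomorphism other than the identity. The points it moves form a nonempty open set, so there is $x\ne\mathbf 0$ with $hx\ne x$. By Lemma 6.1 there is a peak $P$ with $x\notin P\cup hP$.

Let $V$ be a closed neighbourhood of $hx$ that omits $x$, and put $Q=V\cup P\cup hP$. Lemma 6.1 gives a peak $K\subset h^{-1}V$ whose value lies outside the field generated by the values of the peaks in $Q$. But $hK$, $P$ and $hP$ are peaks in $Q$, and (15) holds by Theorem 2. This is a contradiction. ∎

**Proof of (c).** An arc contains two overlapping subarcs that meet in a single point. Lemma 4.1 excludes this. It remains to show that every nondegenerate subcontinuum contains an overlapping pair, whose union is then decomposable.

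Fix an integer $\gamma\ge1$. Put $r_m=16^{-m}e^{-\gamma2^m}$, so that $r_{m+1}=16^{m-1}r_m^2$. Call a quadruple *fat* if each of its three gaps is at least $(d-a)/10$. A finite family of fat quadruples is *$m$-dense* if every subinterval of $D_m$ of length $r_m$ contains a member.

Start with a deterministic $m_0$-dense family $\mathcal Q_{m_0}$. Let $\mathcal Q_{m+1}$ consist of the fat lifts by $f_m$, in $D_{m+1}$, of the members of $\mathcal Q_m$.

Suppose $\mathcal Q_m$ is $m$-dense. A Brownian motion started anywhere in $D_m$ produces a fat lift of a member within time $2r_m^2$ with probability at least an absolute constant $p_0>0$. Indeed, it suffices that it does the following two things.

- It hits the point $a$ of a member within distance $r_m$ by time $r_m^2$.
- For the next $(d-a)^2$ units of time, it stays within $(d-a)/1000$ of the piecewise linear path visiting $a,b,c,d,2d-a$ at equally spaced times.

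Scaling and the Cameron–Martin formula bound both probabilities from below.

Each block of the grid $\frac12r_{m+1}\mathbb Z$ contains at least $8^m$ such trials when $m$ is large. By the Markov property on each half-line, the conditional probability that $f_m(D_{m+1})\subset D_m$ and $\mathcal Q_{m+1}$ is not $(m+1)$-dense is at most
$$Cm\,r_{m+1}^{-1}(1-p_0)^{8^m}.$$
This is summable. So with probability tending to 1 as $m_0\to\infty$, every $\mathcal Q_m$ is $m$-dense. Almost surely, therefore, for every $\gamma$ this holds for some $m_0$.

Let $L$ be a nondegenerate subcontinuum, and take $\gamma>\kappa(L)$. For large $m$ we have $|L_m|\ge r_m$, so $L_m$ contains a member of $\mathcal Q_m$. Its ancestors lie in the earlier projections of $L$. König's lemma gives an infinite sequence of successive lifts inside the projections of $L$, and hence an overlapping pair in $L$. ∎
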